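\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,longtable,array}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\te}{\mathfrak t}
\newcommand{\ce}{\mathfrak c}
\newcommand{\gt}{\mathfrak}
\newcommand{\gS}{\mathcal S}
\newcommand{\gZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\vth}{\vartheta}
\newcommand{\bbk}{\Bbbk}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Good generating systems]{Automorphisms of finite order and good generating systems: a complete classification}
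\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vth$ be a finite order automorphism of a semisimple Lie algebra $\g$. Panyushev and Yakimova proved that $\gS(\g)^\g$ has a \emph{good generating system} (=\,g.g.s.) with respect to $\vth$ for several classes of automorphisms, notably the $\mathcal N$-regular ones. We determine all $\vth$, inner or outer, that admit a g.g.s. We also prove that the Poisson-commutative subalgebra $\gZ_\times$ associated with $\vth$ is a polynomial algebra if and only if a g.g.s.\ exists. The main tool is a restriction theorem that replaces $\vth$ with one element of a coset of the Weyl group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
The ground field $\bbk$ is algebraically closed and of characteristic zero. Let $\g$ be a semisimple Lie algebra of rank $l$, $\vth$ an automorphism of finite order $m$, and $\g=\bigoplus_{i=0}^{m-1}\g_i$ the corresponding grading. In \cite{PY21}, Panyushev and Yakimova attach to $\vth$ a pencil of compatible Poisson brackets on $\gS(\g)$. The centres of the brackets with parameter in $\bbk^*$ generate a Poisson-commutative subalgebra $\gZ_\times\subset\gS(\g)^{\g_0}$.

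This algebra has an elementary description. Give the elements of $\g_i$ the $\varphi$-degree $i$. Then $\gZ_\times$ is generated by the bi-homogeneous components of the elements of $R=\gS(\g)^\g$ \cite[(4.1)]{PY21}. For homogeneous $H\in R$, let $H^\bullet$ be the component of highest $\varphi$-degree. Free homogeneous generators $H_1,\dots,H_l$ of $R$ that are $\vth$-eigenvectors are called \emph{$\vth$-generators}. They form a \emph{good generating system} (g.g.s.) if $H_1^\bullet,\dots,H_l^\bullet$ are algebraically independent. We call $\vth$ \emph{good} if it admits a g.g.s., and \emph{bad} otherwise. If $\vth$ is good and the contraction $\g_{(0)}$ has index $l$, then $\gZ_\times$ is polynomial \cite{PY21}.

The following automorphisms are shown to be good in \cite{PY23}:
\begin{itemize}
\item the $\mathcal N$-regular ones, i.e., those for which $\g_1$ contains a regular nilpotent element;
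\item those having the same order, outer class and $\dim\g_0$ as an $\mathcal N$-regular one;
\item the inner automorphisms of $\gt{sl}_n$.
\end{itemize}
The involutions were settled earlier \cite{P07,Y14,Y17}. For simple $\g$, exactly four of them are bad:
\begin{equation}\label{invol}
(E_6,F_4),\quad(E_6,D_5{+}\te_1),\quad(E_7,E_6{+}\te_1),\quad(E_8,E_7{+}A_1).
\end{equation}

\subsection{}
In this article we solve the existence problem for every $\vth$, with no hypothesis on $\g_{(0)}$. Our results are as follows.
\begin{enumerate}
\item $\gZ_\times$ is a polynomial algebra if and only if $\vth$ is good (Theorem~\ref{thm:poly}). The classification reduces to simple $\g$ (Remark~\ref{rmk:ss}).
\item For classical $\g$, goodness is a parity condition on the sizes of the blocks of $\g_0$ (Theorem~\ref{thm:class}). All automorphisms of $\gt{so}_{2k+1}$ and $\gt{sl}_{2k+1}$ are good. Bad ones exist for $\gt{sp}_{2k}$ and $\gt{so}_{2k}$, and among the outer automorphisms of $\gt{sl}_{2k}$.
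\item For inner automorphisms of $G_2,F_4,E_6,E_7,E_8$, goodness depends only on the conjugacy class of $\g_0$. There are $0,2,5,12,32$ bad classes, respectively (Theorem~\ref{thm:exc}).
\item There are seven bad types of outer automorphisms of $E_6$, and two bad types of automorphisms of $D_4$ of index $3$ (Theorem~\ref{thm:outer}).
\end{enumerate}
We do not decide when the larger algebra $\gZ(\g,\vth)$ of \cite{PY21} is polynomial.

When $\g_{(0)}$ is a parabolic contraction, the problem is related to work on such contractions \cite{PY13}, on centralisers of nilpotent elements \cite{PPY,CM}, and on the image of the parabolic Hitchin map \cite{BK,BDDP}. The Newton polygon estimates and the square edge polynomials of Section~\ref{s:class} have predecessors in \cite{Spa,BK,BDDP}. The Weyl group element of Theorem~\ref{thm:w} comes from a construction of Kazhdan and Lusztig \cite{KL}. For inner $\vth$, that theorem is close to the dimension formula of \cite{Bez} and to Yun's theory of shallow elements \cite{Yun}; we give a direct proof that also covers outer $\vth$. In Section~\ref{s:exc}, this element is identified using a theorem of Chua \cite{Chua} and published tables. No computer calculations are needed.

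\section{Preliminaries on periodic automorphisms and loop algebras}

\subsection{The valuation of $\vth$}
Let $G$ be the adjoint group of $\g$, $\te$ a Cartan subalgebra, $\Delta$ the root system and $W$ the Weyl group. Using the Killing form $(\ ,\,)$, we identify $R$ with $\bbk[\g]^G=\bbk[\te]^W$. Fix an injective homomorphism $\omega:\mathbb Q/\BZ\to\bbk^*$ such that $\vth$ acts on $\g_i$ by $\omega(i/m)$.

Write $x\in\g$ as $\sum_{i=1}^m x_i$ with $x_i\in\g_i$, where $\g_m=\g_0$, and set $x(t)=\sum_i t^{i/m}x_i$. If $H\in R$ is homogeneous of degree $d$, then
\[
H(x(t))=\sum\nolimits_k H^{[k]}(x)\,t^k,
\]
where $H^{[k]}$ is the component of $\varphi$-degree $m(d-k)$. Let $\nu(H)$ be the least exponent in this sum. Then $\nu$ extends to a valuation of $R$, and
\[
H^\bullet=H^{[\nu(H)]},\qquad d/m\le\nu(H)\le d.
\]
If $H$ is a $\vth$-eigenvector, then all exponents lie in one class modulo $\BZ$, determined by the eigenvalue.

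The elements $H^\bullet$ span a bigraded algebra $R^\bullet$ with the same Poincar\'e series as $R$. Hence $\vth$ is good if and only if $R^\bullet$ is polynomial. A set of $\vth$-generators is a g.g.s.\ if and only if, for every polynomial $P$, the value $\nu(P(H_1,\dots,H_l))$ is the minimum of $\nu$ on the monomials of $P$.

Suppose that $H_j^\bullet$ is \emph{decomposable}, i.e., lies in the square of the augmentation ideal of $R^\bullet$. Subtracting a decomposable element from $H_j$, we obtain a new $\vth$-generator on which $\nu$ is larger by at least $1$. Any such increase is called \emph{raising} $H_j$.

\subsection{Loop algebras}
Let $\cL$ be the Lie algebra of Laurent series $\sum_i t^{i/m}\gamma_i$ with $\gamma_i\in\g_{i\bmod m}$. Let $\p$ and $\n$ consist of the series with non-negative and with positive exponents, respectively. Then $\nu(H)$ is the least order in $t$ of $H(\gamma)$ for $\gamma\in\n$.

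Let $\g$ be simple, and let $J$ be the set of nodes with label $0$ in the Kac diagram of $\vth$. For a fixed affine diagram, the algebras $\cL$ are identified by conjugation with rational cocharacters evaluated at $t$ \cite[Ch.~8]{Kac}. This does not change the values of invariants. Under this identification $\n=\n_J$ depends only on $J$, and so does $\nu=\nu_J$.

If $J\subset K$, then $\n_J=\gt u+\n_K$, where $\gt u$ is the nilradical of the parabolic subalgebra of type $J$ in the reductive algebra $\p_K/\n_K$. Therefore:
\begin{equation}\label{mono}
\nu_J\le\nu_K,\ \text{ and $\nu_J$ depends only on $K$ and the Richardson orbit of $\gt u$.}
\end{equation}

\section{Restriction to a Cartan subalgebra}

Let $\sigma$ be the diagram automorphism associated with $\vth$. For $w\in W\sigma$, choose a basis of $\te$ such that
\[
w\xi_i=\omega(a_i)\xi_i,\qquad 0<a_1\le\dots\le a_l\le1 .
\]
For $f\in\bbk[\te]$, let $\nu_w(f)$ be the order in $t$ of $f(\sum_i t^{a_i}y_i\xi_i)$, where the $y_i$ are indeterminates.

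\begin{thm}\label{thm:w}
For every $\vth$, there is $w=w(\vth)\in W\sigma$ such that
\begin{itemize}
\item[\sf(i)] $\nu=\nu_w$ on $R$;
\item[\sf(ii)] $\sum_{\alpha\in\Delta}\nu_w(\alpha)+\dim\te^w=\dim\g_0$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\gamma$ be the generic element of $\n$. Its coordinates are independent variables, and we extend the scalars to the algebraic closure $\mathbb K$ of the field that they generate. Set $O=\mathbb K[[t]]$ and $F=\mathbb K((t))$. Let $\bar F$ be the field of Puiseux series and $\bar O$ its valuation ring. For a lattice $M$ in a non-degenerate $F$-subspace of $\cL$, set $M^\vee=\{z\in FM\mid(z,M)\subset tO\}$. Then $\n^\vee=\p$.

The element $\gamma$ is regular semisimple. Write $\gamma=g{\cdot}y$ with $g\in G(\bar F)$ and $y\in\te\otimes\bar F$. Define $\tau\in\operatorname{Gal}(\bar F/F)$ by $\tau(t^r)=\omega(r)t^r$. Since $\tau\gamma=\vth\gamma$, the element $\tau(g)^{-1}\vth g$ normalises $\te$. Let $w$ be its image in $W\sigma$. The centraliser of $\gamma$ in $\cL$ is then $\h=g{\cdot}\bigoplus_i Ft^{a_i}\xi_i$.

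Let $\h_0$ and $\h_+$ be the lattices of elements of $\h$ whose $\ad$-eigenvalues have non-negative and positive order, respectively. Then
\[
\h_+=g{\cdot}\bigoplus\nolimits_i Ot^{a_i}\xi_i=\h_0^\vee,\qquad\gamma\in\h_+,\qquad\p\cap\h\subset\h_0 .
\]
Let $\pr$ and $\pr'$ be the orthogonal projections to $\h$ and $\h^\perp$. We have $\pr(\n)=(\p\cap\h)^\vee\supset\h_+$.

{\sf(i)} A derivation $\partial$ of $\mathbb K$ over $\bbk$ acts on $\bar F$ coefficientwise, and $\partial\gamma$ runs through the whole of $\n$. From $\partial\gamma=[\partial g\,g^{-1},\gamma]+g{\cdot}\partial y$ we get $\pr(\partial\gamma)=g{\cdot}\partial y\in\h_+$. Hence
\[
\pr(\n)=\h_+,\qquad\p\cap\h=\h_0,
\]
and $\partial y$ takes all values in $\bigoplus_i Ot^{a_i}\xi_i$. The coordinates of $y$ in this lattice are therefore algebraically independent over $\bbk$. Since $H(\gamma)=H(y)$, we obtain {\sf(i)}.

{\sf(ii)} Set $T=\n\cap\h^\perp=\{\partial\gamma\mid\partial y=0\}$. Let $\gt u$ be the nilradical of a Borel subalgebra containing $\te$. As the flag variety is projective, $\gamma=g_1{\cdot}\eta$ with $g_1\in G(\bar O)$ and $\eta\in y+\gt u\otimes\bar F$. Here $\eta$ has positive order. If $\partial y=0$, then
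\[
\partial\gamma=[a+u,\gamma],\qquad a=\partial g_1\,g_1^{-1}\in\g\otimes\bar O,\qquad u\in g_1{\cdot}(\gt u\otimes\bar F),
\]
where $[u,\gamma]=g_1{\cdot}\partial\eta$ has positive order. Take another such derivation $\partial'$, with the corresponding $a',u'$. Since $\gt u$ is isotropic,
\[
(a+u,\partial'\gamma)=(a,\partial'\gamma)-(a',[u,\gamma]),
\]
and this has positive order. Thus, if $z\in\h^\perp$ and $[z,\gamma]\in T$, then $z\in T^\vee=\pr'(\p)$. Conversely, $[\p,\gamma]\subset T$. Hence $\ad\gamma$ maps $\pr'(\p)$ onto $T$, and the length of $\pr'(\p)/T$ is $\sum_\alpha\nu_w(\alpha)$.

Finally, $\p$ has the same covolume as $\h_0\oplus\pr'(\p)$, and $\n$ has the same covolume as $\h_+\oplus T$. The lengths of $\p/\n$ and $\h_0/\h_+$ are $\dim\g_0$ and $\dim\te^w$. This gives {\sf(ii)}.
\end{proof}

Set $\beta=(\dim\g_0+l)/2$. We recover Yakimova's criterion \cite[Theorem~3.8]{Y14} without any assumption on the index of $\g_{(0)}$.

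\begin{cl}\label{cl:sum}
For any $\vth$-generators, $\sum_j\nu(H_j)\le\beta$. Equality holds if and only if they form a g.g.s.
\end{cl}
\begin{proof}
The Jacobian of the $H_j|_\te$ is proportional to $\prod_{\alpha>0}\alpha$. Hence
\[
\sum\nolimits_j\nu_w(H_j)\le\sum\nolimits_{\alpha>0}\nu_w(\alpha)+\sum\nolimits_i a_i,
\]
with equality if and only if the $\nu_w$-initial forms of the $H_j$ are algebraically independent. By Theorem~\ref{thm:w}{\sf(i)}, this means that the $H_j$ form a g.g.s. Since $w$ is orthogonal, $\sum_i a_i=(l+\dim\te^w)/2$. So the right-hand side equals $\beta$.
\end{proof}

\section{Good generating systems and polynomiality of $\gZ_\times$}

In this section, $H_1,\dots,H_l$ are $\vth$-generators of degrees $d_1\le\dots\le d_l$, and $v_j=\nu(H_j)$.

\begin{lm}\label{lm:ind}
If $H_1^\bullet,\dots,H_i^\bullet$ are algebraically independent, then so are all $H_j^{[k]}$ with $j\le i$, $k\in v_j+\BZ$ and $v_j\le k\le d_j$.
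\end{lm}
\begin{proof}
A general $x\in\g$ has the following properties:
\begin{itemize}
\item $x(t)$ is regular for all $t\ne0$, since the singular set has codimension $3$;
\item $x_m\in\g_0$ is regular in $\g$ \cite[Ch.~8]{Kac};
\item $dH_1^\bullet(x),\dots,dH_i^\bullet(x)$ are linearly independent;
\item the nonzero eigenvalues of $\ad x(t)$ have order at most $1$.
\end{itemize}
The last property follows from Theorem~\ref{thm:w}{\sf(i)}, applied to the coefficients of the characteristic polynomial of $\ad$.

Assume that $\sum c_{jk}\,dH_j^{[k]}(x)=0$. Put $f_j=\sum_kc_{jk}t^{-k}$, with $f_j=0$ for $j>i$, and let $\eta=\sum_jf_j\nabla H_j(x(t))\in\cL$. The constant term of $(\eta,y(t))$ vanishes for every $y\in\g$. Hence $\eta=\eta_++\eta_-$, where the exponents of $\eta_+$ are $\ge0$ and those of $\eta_-$ are $<-1$. We have $[x(t),\eta]=0$. The exponents of $[x(t),\eta_+]$ are positive and those of $[x(t),\eta_-]$ are negative, so both brackets vanish.

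By Kostant's regularity criterion \cite{Kos}, $\eta_+=\sum_{j\le l}g_j\nabla H_j(x(t))$ with $g_j\in t^{-v_j}\bbk[t^{\pm1}]$. The highest terms $t^{d_j-1}\nabla H_j(x_m)$ of the gradients are linearly independent. Applying this to $\eta_-$, we see that all exponents of $f_j-g_j$ are $<-d_j$.

Suppose that $\eta_+\ne0$, and let $d$ be the largest $d_j$ with $g_j\ne0$. Conjugate $x(t)$ to a point $y$ of $\te$ over the Puiseux field. The $W$-equivariant map $\Psi=\sum_jg_j\nabla H_j$ has degree $d-1$ on $\te$, and its values on $Wy$ have non-negative order. Apply any $d-1$ divided differences $\Psi\mapsto(\Psi-\Psi\circ s_\alpha)/\alpha$. Each lowers the order on $Wy$ by at most $1$, so the resulting constant has order $\ge1-d$.

The maps $\nabla H_j$ are linearly independent modulo the ideal generated by invariants of positive degree \cite{Sol}. Divided differences separate the classes modulo this ideal \cite{BGG}. It follows that $g_j$ has order $\ge1-d$ whenever $d_j=d$. For these $j$ we get $g_j=f_j$. Consequently, $g_j=0$ for all $j>i$.

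For $j\le i$, the elements $t^{1-v_j}\nabla H_j(x(t))$ lie in $\p$. They are independent modulo $t\p$, because their classes are the $dH_j^\bullet(x)$. As $\eta_+\in\p$, all exponents of $g_j$ are $\ge1-v_j$. But the exponents of $f_j$ and $f_j-g_j$ are $\le-v_j$. Thus $\eta_+=0$. Then $f_j=f_j-g_j$ has all exponents both $\ge-d_j$ and $<-d_j$, so $f_j=0$.
\end{proof}

\begin{thm}\label{thm:poly}
The algebra $\gZ_\times$ is polynomial if and only if $\vth$ is good.
\end{thm}
\begin{proof}
If $\vth$ is good, apply Lemma~\ref{lm:ind} with $i=l$.

Conversely, let $\gZ_\times$ be polynomial, and suppose that $H_1^\bullet,\dots,H_i^\bullet$ are algebraically independent. A decomposable element of $\gZ_\times$ of degree $\le d_i$ is a polynomial, without linear terms, in the components of $H_1,\dots,H_{i-1}$. By Lemma~\ref{lm:ind}, the elements $H_1^\bullet,\dots,H_i^\bullet$ are therefore linearly independent modulo decomposable elements of $\gZ_\times$. So they are part of a free generating set, and $\bbk[H_1^\bullet,\dots,H_i^\bullet]$ is algebraically closed in $\gZ_\times$.

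Raising $H_{i+1}$ finitely many times, we achieve that $H_{i+1}^\bullet$ does not belong to this subalgebra. It is then transcendental over it. Induction on $i$ provides a g.g.s.
\end{proof}

\begin{rmk}\label{rmk:ss}
If $\g$ is a sum of $\vth$-stable ideals, then $R^\bullet$ is the corresponding tensor product. Hence $\vth$ is good if and only if it is good on each ideal.

If $\vth$ cyclically permutes the summands of $\g=\gt s^{\oplus n}$, then $\vth$ is good if and only if $\vth^n|_{\gt s}$ is good. Indeed, let $\mathcal A$ be the algebra of functions on $\n$ generated by all coefficients of the series $H(\gamma)$, $H\in R$. If $H_1^\bullet,\dots,H_i^\bullet$ are independent, then $(t^{-v_j}dH_j)_{j\le i}$ maps $\n$ onto $\bbk[[t]]^i$ at a general point. So the analogue of Lemma~\ref{lm:ind} holds for $\mathcal A$, and the above proof shows that $\vth$ is good if and only if $\mathcal A$ is polynomial. The projection to the first summand identifies the algebras $\mathcal A$ for $\vth$ and $\vth^n|_{\gt s}$.
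\end{rmk}

\section{Periodic automorphisms of the classical Lie algebras}\label{s:class}

The inner automorphisms of $\gt{sl}_n$ are good \cite{PY23}, and index $3$ is treated in Section~\ref{s:outer}. Up to conjugacy, each remaining automorphism is given by a non-degenerate bilinear form $B$ on $V=\bbk^n$ and an operator $A$ of finite order preserving $B$:
\begin{itemize}
\item $\g=\gt{so}(V,B)$ or $\gt{sp}(V,B)$, and $\vth$ is the conjugation by $A$; or
\item $\g=\gt{sl}(V)$, $B(\vth(x)v,v')=-B(v,xv')$, and $B(Av,v')=B(v',v)$.
\end{itemize}
For $s\in\mathbb Q/\BZ$, let $V_s$ be the $\omega(s)$-eigenspace of $A$. Set $a=\dim V_0$ and $c=\dim V_{1/2}$. Let $b_1,b_2,\dots$ be the nonzero dimensions of the $V_s$ with $0<s<1/2$. Then $\g_0$ is the sum of $\bigoplus_k\gt{gl}_{b_k}$ and the algebra in the following table, which also defines two integers $p\le q$. Here $\cB$ is the set of nonzero numbers among $a,c,b_1,b_2,\dots$.
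\[
\begin{array}{c|c|c}
\g&&(p,q)\\\hline
\gt{sp}_n&\gt{sp}_a\oplus\gt{sp}_c&(0,\min(a,c))\\
\gt{so}_n&\gt{so}_a\oplus\gt{so}_c&(\max(a,c),\max\cB)\text{ if $n$ is even};\ (0,0)\text{ otherwise}\\
\gt{sl}_n&\gt{so}_a\oplus\gt{sp}_c&(a,c)\text{ if $n$ is even and }a<c;\ (0,0)\text{ otherwise}
\end{array}
\]
Put $I=\{i\in\BZ\mid p<i\le q,\ i\not\equiv p\bmod2\}$. An element of $I\setminus\cB$ is called a \emph{gap}.

\begin{thm}\label{thm:class}
The automorphism $\vth$ is good if and only if one of the following holds:
\begin{itemize}
\item[\sf(i)] every gap is smaller than $\min\cB$;
\item[\sf(ii)] $\g=\gt{so}_n$, $a=c=0$, and $\cB=\{2g,2g+2\}$ for some $g\ge1$.
\end{itemize}
\end{thm}

For instance, $\vth$ is bad for $(\gt{sl}_6,\gt{so}_2\oplus\gt{sp}_4)$, for $(\gt{sp}_{10},\gt{sp}_4\oplus\gt{sp}_4\oplus\gt{gl}_1)$, and for the outer pair $(\gt{so}_8,\gt{gl}_3)$.

Let $\lambda$ be the partition of $n$ with $\lambda_i=\#\{s\mid\dim V_s\ge i\}$. Put $n_i=\lambda_1+\dots+\lambda_i$, and set $\rho(j)=i$ for $n_{i-1}<j\le n_i$. Let $C_j$ be the sum of the principal $j$-minors. As $\vth$-generators we take the nonzero $C_j$, with $C_n$ replaced by the Pfaffian for $\gt{so}_n$, $n$ even.

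\begin{lm}\label{lm:bounds}
For $\gt{so}_n$ and $\gt{sp}_n$, we have $\nu(C_j)\ge\rho(j)$ and $\nu(\Pf)\ge q/2$. For $\gt{sl}_n$, the value $\nu(C_j)$ is at least the least element of $j/2+\BZ$ that is $\ge\rho(j)/2$. In all cases, the sum of these bounds over the generators equals $\beta-(q-p)/2$.
\end{lm}
\begin{proof}
Put $u=t^{1/2}$ for $\gt{sl}_n$ and $u=t$ otherwise. An entry of $x(t)$ mapping $V_s$ to $V_{s'}$ begins with $u^d$, where $0<d\le1$ and $d\equiv s'-s$. View this entry as an arc of length $d$ on the circle $\mathbb R/\BZ$.

The arcs of a term of a principal minor cover the circle some number $i$ of times, and the term has order $\ge i$ in $u$. It uses at most $i$ basis vectors of $V_s$, with equality if and only if no arc has $s$ in its interior. So the size of the minor is at most $n_i$. This gives the bounds, since $\vth C_j=(-1)^jC_j$ for $\gt{sl}_n$.

For $\gt{so}_n$ and $\gt{sp}_n$, we may assume that $a\le c$. With $h=\lfloor(c-a)/2\rfloor$, counting row by row gives
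\[
\sum_{j\text{ even}}\rho(j)=\Sigma:=\sum_k\binom{b_k+1}2+\binom{a+1}2+ah+h(h+1).
\]
On the other hand, $\beta$ equals $\Sigma+a/2$ for $\gt{sp}_n$, $\Sigma$ for $\gt{so}_n$ with $n$ odd, and $\Sigma-c/2$ for $\gt{so}_n$ with $n$ even. In the last case, passing to the Pfaffian lowers the sum by $q/2$.

For $\gt{sl}_n$, we have $\dim\g_0+n=\sum_{j=1}^n\rho(j)+\sum b_k+c$. The number of $j$ with $\rho(j)\not\equiv j\bmod2$ is $\sum b_k+c$ if $a$ is odd, and $\sum b_k+\min(a,c)$ if $a$ is even. It remains to discard $j=1$, whose bound is $1/2$.
\end{proof}

For $p\le i\le q$, let $E_i$ be the coefficient of $u^i$ in $C_{n_i}(x(t))$, with $E_0=1$. Either $E_i=C_{n_i}^\bullet$ and $C_{n_i}$ attains its bound, or $E_i=0$. An \emph{edge} is a pair $p'<q'$ of consecutive elements of $\cB\cup\{0\}$ lying in $[p,q]$.

\begin{lm}\label{lm:square}
For every edge, $E(z)=\sum_{i=p'}^{q'}E_iz^{i-p}$ is a square in $\bbk[\g][z^{\pm1}]$.
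\end{lm}
\begin{proof}
Call $s$ \emph{large} if $\dim V_s\ge q'$. Form a matrix $Y$ by keeping the $u^d$-term of each entry of $x(t)$ and deleting the arcs with a large point in their interior. Let $Z$ act on $V_s$ by a scalar $z_s$, which is nonzero exactly for large $s$. By the preceding proof,
\[
\det(Z+Y)=\sum\nolimits_{i=p'}^{q'}E_iu^i\prod\nolimits_{s\text{ large}}z_s^{\dim V_s-i}.
\]
Take representatives $s\in[-1/2,1/2)$. We choose $Z$ and an invertible operator $D$, scalar on each $V_s$, so that $B((Z+Y)Dv,v')$ is skew-symmetric.

\textbullet\ For $\gt{so}_n$, neither $0$ nor $1/2$ is large. Take $D=1$ and $z_{-s}=-z_s$.

\textbullet\ For $\gt{sp}_n$, both points are large. So each arc of $Y$ lies in one of the two half-circles, and the adjoint entry lies in the other. Take $D=1$ for $s\ge0$ and $D=-1$ for $s<0$, and let $ZD$ be the projection to the large $V_s$.

\textbullet\ For $\gt{sl}_n$, the point $1/2$ is large and $0$ is not. If $\vth x=\omega(r)x$ and $v\in V_s$, then $B(xv,v')=-\omega(-r-s)B(xv',v)$. For an entry of $Y$ pairing $v\in V_s$ with $v'\in V_{s''}$, we have $2r=d=-s-s''$, because its arc does not cross $1/2$. So we may take $D=\omega(s/2)$ on $V_s$, and $z_{-s}=-z_s$ for $|s|<1/2$.

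Thus $\det(Z+Y)$ is a constant times the square of a Pfaffian. The entry pairing $V_s$ with $V_{s''}$ has exponent congruent to $-s-s''$ modulo $\BZ$. Hence the exponents of the Pfaffian lie in $c/2+\BZ$. As $c\equiv p\bmod2$, rescaling $u$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Corollary~\ref{cl:sum}, the total gain over the bounds of Lemma~\ref{lm:bounds} is at most $(q-p)/2$, and $\vth$ is good if and only if this value can be reached. Call $i$ \emph{removable} if $E_i$ is zero or decomposable in $R^\bullet$. Such an index gives a gain of at least $1$. There is one exception to this definition: for $\gt{so}_n$, the index $q$ is removable only if $E_q=0$, and it gives a gain of at least $1/2$ for the Pfaffian. Note that $I$ accounts for exactly $(q-p)/2$, if $q\in I$ is counted as $1/2$.

If $i\in I\cap\cB$, then $E_i$ is an extreme coefficient of a square and has odd exponent. So $E_i=0$.

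Suppose that $p=0<q$, and put $g=\lfloor\min\cB/2\rfloor$. There are $g$ gaps below $\min\cB$. On the first edge,
\[
E(z)=(1+Q_1z+\dots+Q_gz^g)^2,\qquad Q_j\in\bbk[E_1,\dots,E_j]\subset R^\bullet .
\]
Hence $E_{g+1},\dots,E_{2g}$ are decomposable, and we gain $g$. If $\g=\gt{so}_n$ and $2g=q$, then $C_{n_{2g}}$ is not a generator. In this case $Q_g$ is a multiple of $\Pf^{[g]}$, and we use $\Pf$ to raise $C_{n_g}$ instead. This proves that {\sf(i)} is sufficient.

In case {\sf(ii)}, the second edge gives $E_{2g+1}^2=4E_{2g}E_{2g+2}$. So $E_{2g+1}$ is a multiple of $Q_g\Pf^{[g+1]}$, and the last gap is removable.

Conversely, let $\vth$ be good and let $i>\min\cB$ be a gap. Then $R^\bullet$ is factorial. Consider an edge with $p'>0$ and $E\ne0$. After dividing $E$ by its lowest term, the square root has coefficients in the fraction field of $R^\bullet$. By Gauss's lemma, $E=KQ^2$ with $K\in R^\bullet$ and $Q\in R^\bullet[z^{\pm1}]$.

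The polynomial $E$ is homogeneous if $\deg z=-\lambda_{q'}$, and hence so are $K$ and $Q$. Thus only the lowest coefficient of $Q$ can be constant, and in that case $K$ is not constant. So all coefficients of $E$ are decomposable, except possibly the lowest nonzero one. There is no exception if $K$ is a square.

It follows that all $j\in I$ with $j\ge\min\cB$ are removable. Together with $g+1,\dots,2g$ (if $p=0$), they exhaust the possible gain. No other index can be removable; in particular, $i+1$ is not. This leaves two possibilities:
\begin{itemize}
\item[(a)] $E_{i+1}$ is the lowest nonzero coefficient on its edge, so $E_{i-1}=0$;
\item[(b)] $\g=\gt{so}_n$, $i+1=q$ and $E_q\ne0$. Then $E_q=\pm(\Pf^\bullet)^2$, so $K$ is a square.
\end{itemize}
In both cases $i-1$ is removable. This forces $p=0$ and $i-1=2g=\min\cB$. In case (a), we get $Q_g=0$, so $g$ is removable, a contradiction. Case (b) is {\sf(ii)}.
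\end{proof}

\section{Inner automorphisms of the exceptional Lie algebras}\label{s:exc}

\subsection{The defect}\label{ss:def}
In this subsection $\vth$ may be outer. We index the generators by their degrees and write $H_d$ and $v_d=\nu(H_d)$. Let $w=w(\vth)$, and let $e$ be the largest order of an eigenvalue of $w$. Since $w$ is defined over $\mathbb Q$, we have $a_1=1/e$. Let $\ce\subset\te$ be the corresponding eigenspace. Then $\nu(H)\ge\deg H/e$, with equality if and only if $H|_\ce\ne0$. In particular, $e\le m$.

Let $v_d^0$ be the least element of $v_d+\BZ$ that is $\ge d/e$. Call $v_d-v_d^0$ the \emph{excess} of $H_d$, and define the \emph{defect}
\[
\delta=\beta-\sum\nolimits_d v_d^0=N-N_e\ge0 .
\]
Here $N$ is the number of positive roots of $\g_0$, and $N_e$ depends only on $e$ and the affine diagram. By Corollary~\ref{cl:sum}, a set of $\vth$-generators is a g.g.s.\ if and only if its total excess is $\delta$. Thus $\vth$ is good whenever $\delta=0$.

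\begin{lm}\label{lm:reg}
If $\ce$ contains a regular vector $x$, then $\delta=0$.
\end{lm}
\begin{proof}
The Jacobian does not vanish at $x$. So there is a bijection $d\mapsto i(d)$ such that the derivative of $H_d$ along $\xi_{i(d)}$ is nonzero at $x$. The number $(d-1)/e+a_{i(d)}$ lies in $v_d+\BZ$ and in $[d/e,d/e+1)$, so it equals $v_d^0$. The sum of these numbers is $\sum_{\alpha>0}\nu_w(\alpha)+\sum_i a_i=\beta$.
\end{proof}

Choose $x_d\in\te$ such that $H_d(x_d)=1$ and all other generators vanish at $x_d$. Write $d\to d'$ if $\nabla H_{d'}(x_d)\ne0$. The following degrees will be called \emph{regular}:
\[
F_4:\ 8,12;\qquad E_6:\ 8,9,12;\qquad E_7:\ 14,18;\qquad E_8:\ 20,24,30 .
\]
Each is a regular number that divides no other degree. Hence $x_d$ is regular \cite{Spr}, and $d\to d'$ for all $d'$.

\begin{lm}\label{lm:arrow}
{\sf(i)} For each $r$ prime to $d$, there is $d'\equiv r+1\bmod d$ with $d\to d'$.

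{\sf(ii)} If the generators form a g.g.s.\ and $d\to d'$, then $v_{d'}\le1+(d'-1)v_d/d$.
\end{lm}
\begin{proof}
{\sf(i)} Put $\zeta=\omega(1/d)$. Some $w_1\in W$ satisfies $w_1x_d=\zeta x_d$. The gradients at $x_d$ span the fixed space of the stabiliser of $x_d$ in $W$. This space is rational and $w_1$-stable, so $\zeta^r$ is an eigenvalue of $w_1$ on it. Finally, $w_1$ multiplies $\nabla H_{d'}(x_d)$ by $\zeta^{d'-1}$.

{\sf(ii)} Choose a homogeneous $f\in R$, of degree $k>0$, that is nonzero at $\nabla H_{d'}(x_d)$. Since all $a_i\le1$, the invariant $f\circ\nabla H_{d'}$ has valuation $\ge k(v_{d'}-1)$. As a polynomial in the generators, it contains a power of $H_d$. So its valuation is at most $k(d'-1)v_d/d$.
\end{proof}

Call $d$ \emph{tight} if $v_d=d/e$. For a g.g.s., the nonzero restrictions $H_d|_\ce$ are algebraically independent. Hence there are exactly $\dim\ce$ tight degrees, and $\ce$ contains a conjugate of $x_d$ for each of them. Moreover:
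\begin{equation}\label{tight}
\begin{gathered}
\text{if $d$ is tight and $d\to d'$, then $H_{d'}$ has excess $0$;}\\
\text{if a regular degree is tight, then $\delta=0$.}
\end{gathered}
\end{equation}

\subsection{The classification}
Now let $\vth$ be inner. By construction, $w(\vth)$ is the value at the zero orbit of the parahoric Kazhdan--Lusztig map. By \cite[Theorem~14]{Chua}, it equals $\mathrm{KL}(\mathcal O)$. Here $\mathcal O$ is the nilpotent orbit of the Langlands dual whose Springer representation is the truncated induction to $W$ of the sign representation of $W(\g_0)$.

The orbit $\mathcal O$ is the Sommers dual of the principal orbit of $\g_0$ and is tabulated in \cite{Som}. The map $\mathrm{KL}$ coincides with Lusztig's map $\Psi$ \cite{Yun}, tabulated in \cite[\S2]{Lus}. Composing the two tables gives the table below. It lists the root system of $\g_0$ for all $\vth\ne1$, and gives $w$ in brackets, in the notation of \cite{Car}, where we need it.

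A tilde marks short roots. A star marks a non-Levi subsystem when there is a Levi subsystem of the same type. In $E_7$, a single prime marks the Levi subsystem that lies in $A_6$, and a double prime marks the other one.

{\small
\renewcommand{\arraystretch}{1.15}
\begin{longtable}{|c|c|>{\raggedright}p{3.3cm}|>{\raggedright}p{4.7cm}|>{\raggedright\arraybackslash}p{4.3cm}|}
\hline
$e$&$N_e$&$\delta=0$&$\delta>0$, good&bad\\\hline\endhead
\multicolumn{5}{|l|}{$F_4$; also $\delta=0$ for $\varnothing$, $A_1$, $\tilde A_1$}\\\hline
6&2&$2A_1$, $A_1{+}\tilde A_1$&$A_2$, $\tilde A_2$, $2A_1{+}\tilde A_1$&\\
4&4&$B_2$, $A_2{+}\tilde A_1$, $\tilde A_2{+}A_1$&&$B_2{+}A_1$, $A_3$\\
3&6&$A_2{+}\tilde A_2$&$A_3{+}\tilde A_1$; $B_3$, $C_3\,[A_2\text{ or }\tilde A_2]$&\\
2&10&$C_3{+}A_1$&$B_4$&\\\hline
\multicolumn{5}{|l|}{$E_6$; also $\delta=0$ for $\varnothing$, $A_1$, $2A_1$}\\\hline
6&3&$A_2$, $3A_1$&$A_2{+}A_1$, $4A_1$, $2A_2\,[D_4]$&\\
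5&5&$A_2{+}2A_1$&&$A_3$\\
4&7&$A_3{+}A_1$, $2A_2{+}A_1$&&$A_3{+}2A_1$, $A_4$\\
3&9&$3A_2$&$A_4{+}A_1\,[A_2{+}2A_1]$, $A_5\,[A_2]$&$D_4\,[2A_2]$\\
2&16&$A_5{+}A_1$&&$D_5$\\\hline
\multicolumn{5}{|l|}{$E_7$; also $\delta=0$ for $\varnothing$, $A_1$, $A_2{+}A_1$, $4A_1$, $A_2{+}3A_1$}\\\hline
12&2&$2A_1$&$(3A_1)''\,[E_6]$&\\
10&3&$A_2$, $(3A_1)'$&$(4A_1)^*\,[D_6{+}A_1]$&\\
8&5&$A_2{+}2A_1$, $5A_1$&$2A_2\,[D_5{+}A_1]$, $(A_3{+}A_1)''\,[D_5]$&$A_3\,[D_6(a_1)]$\\
6&7&$(A_3{+}A_1)'$, $2A_2{+}A_1$&$A_3{+}2A_1\,[E_6(a_2)]$, $A_3{+}A_2\,[D_5(a_1){+}A_1]$, $A_3{+}3A_1\,[A_5{+}A_1]$, $3A_2\,[A_5{+}A_2]$, $2A_3\,[D_4{+}3A_1]$, $A_5''\,[D_4]$&$(A_3{+}2A_1)^*$ $[D_6(a_2){+}A_1]$, $A_4$, $D_4$\\
5&10&$A_3{+}A_2{+}A_1$&&$A_4{+}A_1$, $D_4{+}A_1$\\
4&13&$A_4{+}A_2$, $2A_3{+}A_1$&$A_5{+}A_1\,[D_4(a_1)]$&$D_4{+}2A_1$, $A_5'$, $(A_5{+}A_1)^*\,[A_3{+}3A_1]$, $D_5\,[A_3{+}A_1]$\\
3&18&$A_5{+}A_2$&$A_6\,[A_2{+}3A_1]$, $D_6\,[A_2]$&$D_5{+}A_1\,[2A_2]$\\
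2&28&$A_7$&$D_6{+}A_1$&$E_6$\\\hline
\multicolumn{5}{|l|}{$E_8$; also $\delta=0$ for $\varnothing$, $A_1$, $2A_1$, $A_2{+}A_1$, $4A_1$}\\\hline
18&3&$A_2$, $3A_1$&$(4A_1)^*\,[E_7{+}A_1]$&\\
14&5&$A_2{+}2A_1$, $5A_1$&&$A_3$\\
12&6&$2A_2$, $A_2{+}3A_1$&$A_3{+}A_1$, $2A_2{+}A_1$, $A_2{+}4A_1$, $3A_2\,[E_6{+}A_2]$&$(A_3{+}2A_1)^*$, $D_4$\\
10&8&$A_3{+}2A_1$, $2A_2{+}2A_1$&&$A_3{+}A_2$, $A_3{+}3A_1$, $A_4$, $(2A_3)^*$\\
9&10&$A_3{+}A_2{+}A_1$, $3A_2{+}A_1$&&$A_4{+}A_1$, $D_4{+}A_1$\\
8&11&$A_3{+}A_2{+}2A_1$&$A_4{+}2A_1$, $2A_3$, $A_4{+}A_2\,[A_7{+}A_1]$, $2A_3{+}A_1\,[A_7{+}A_1]$&$D_4{+}2A_1$, $A_5$, $(A_5{+}A_1)^*$, $D_5$\\
7&14&$A_4{+}A_2{+}A_1$&&$D_4{+}A_2$\\
6&16&$A_4{+}A_3$, $A_5{+}A_1$&&$A_5{+}2A_1$, $D_4{+}A_3$, $A_5{+}A_2$, $A_5{+}A_2{+}A_1$, $A_6$, $D_5{+}A_1$, $D_5{+}2A_1$, $A_7^*$, $E_6$\\
5&20&$2A_4$&&$A_6{+}A_1$, $D_5{+}A_2$, $D_6$\\
4&26&$D_5{+}A_3$&$A_7\,[D_4(a_1){+}A_2]$, $A_7{+}A_1\,[2A_3{+}2A_1]$&$D_6{+}A_1$, $E_6{+}A_1$\\
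3&36&$A_8$&&$E_6{+}A_2$, $D_7$, $E_7$\\
2&56&$D_8$&&$E_7{+}A_1$\\\hline
\end{longtable}}

\begin{thm}\label{thm:exc}
All periodic automorphisms of $G_2$ are good. An inner periodic automorphism of $F_4$, $E_6$, $E_7$ or $E_8$ is bad if and only if the type of $\g_0$ occurs in the last column of the table.
\end{thm}

For $G_2$, raise $H_6$ as far as possible. If $H_6^\bullet$ were algebraic over $H_2^\bullet$, it would be a multiple of $(H_2^\bullet)^3$, and $H_6$ could be raised again. The rows with $e=2$ are realised by involutions, see \eqref{invol}. The other cases are proved in the next two subsections.

\subsection{The bad cases}
Assume that a g.g.s.\ exists and $\delta>0$. Let $v$ be the vector of the $v_d$ in the order of increasing degree. All bounds below come from Lemma~\ref{lm:arrow}{\sf(ii)} and \eqref{tight}.

\smallskip\noindent\emph{Types $F_4$ and $E_6$.}
If $e=4$, a regular degree is tight. The same holds for $w=2A_2$, where two of $6,9,12$ are tight. If $e=5$, then $5\to9$ gives $v_9=2$. Hence $v\le(1,1,2,2,2,3)$ and $\delta=0$.

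\smallskip\noindent\emph{Type $E_8$.}
Lemma~\ref{lm:arrow}{\sf(i)} gives
\[
18\to24;\quad14\to20\text{ and }24;\quad12\to18\text{ or }30;\quad12\to8\text{ or }20;\quad8\to14\text{ or }30;\quad8\to12\text{ or }20 .
\]
\begin{itemize}
\item $e=10,6,5,3$. Following the arrows from a tight degree, we reach a tight regular degree.
\item $e=14$. Here $v_{14}=1$ and $v_{24}=2$, so $v\le(1,1,1,1,2,2,2,3)$ and $\delta=0$.
\item $e=9$. Here $v_{18}=2$ and $v_{24}=3$, so $v\le(1,1,2,2,2,3,3,4)$ and $\delta=0$.
\item $e=7$. Here $v_{14}=2$ and $v_{20}=3$, so $v\le(1,2,2,2,3,3,4,5)$ and $\delta=0$.
\item $e=8$. Here $v_8=1$, and $v_{14}=2$ or $v_{30}=4$. Either gives $v_{20}=3$. So $v\le(1,1,2,2,3,3,4,5)$ and $\delta\le2$.
\item $e=12$. Here $v_{12}=1$. If $v_{20}=2$ or $v_{30}=3$, then $v\le(1,1,1,2,2,2,3,3)$ and $\delta=1$. Otherwise $\delta\ge3$ and $v_{18}=2$. Then $v_{24}=3$, so $v\le(1,1,1,2,2,3,3,4)$ and $\delta=3$.
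\item $e=4$. As $20$ and $24$ are not tight, both $8$ and $12$ are. Then $v_{14}=4$ or $v_{30}=8$, and either gives $v_{20}=6$. So $v\le(1,2,3,4,6,6,7,9)$ and $\delta\le4$.
\end{itemize}
Every entry in the last column violates the corresponding condition.

\smallskip\noindent\emph{Type $E_7$.}
Here $10\to14$, $8\to12$ and $12\to8$. If $v_{10}\le2$, then $v_{14}\le3$ and
\begin{equation}\label{e7}
v\le(1,2,2,2,3,3,4).
\end{equation}
\begin{itemize}
\item $e=5$. The degree $10$ is tight, and \eqref{e7} gives $\delta=0$.
\item $\g_0$ of type $A_4$ or $D_4$. Comparing with $A_4{+}A_1$ and $D_4{+}A_1$ by \eqref{mono}, we get $v_{10}\le2$. One of $6,12$ is tight, so \eqref{e7} gives $\delta\le2$. But $\delta=3$ or $5$.
\item $w=2A_2$ or $w=D_6(a_2){+}A_1=-(2A_2)$. Here $\dim\ce=2$, so $12$ is tight and we may assume $x_{12}\in\ce$. The smallest rational subspace containing $x_{12}$ is the span of a subsystem $D_4$. But $\ce$ lies in the span of $2A_2$, which contains only twelve roots.
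\item $e=4$. Both $8$ and $12$ are tight, so $\dim\ce=2$. This excludes $(A_5{+}A_1)^*$ and $D_5$. Next, $v_{10}=3$ implies $v_{14}=4$, which implies $v_{18}=5$. The last equality gives $v\le(1,2,2,3,3,4,5)$, i.e., $\delta=0$. So these three generators all have positive excess, and $\delta\ge3$. This excludes $D_4{+}2A_1$ and $A_5'$.
\item $w=D_6(a_1)$. Let $x$ span $\ce$. Its stabiliser is $W_x=W(3A_1)$, with fixed space $X$. There are eigenvectors $\xi\in X$ and $\xi'\in X^\perp$ with $a_i=3/8$ and $a_i=1/4$, respectively. The curves $x+sx$, $x+s\xi$ and $x+\sqrt s\,\xi'$ have independent tangent vectors in $\te/W_x$. These vectors annihilate every $H_d$ with $8v_d-d>2$. As $\te/W_x\to\te/W$ is \'etale at $x$, three generators satisfy $8v_d-d\le2$. They can only be $H_6,H_8,H_{14}$. So $v_{14}=2$, whence $v\le(1,1,1,2,2,2,3)$ and $\delta=0$.
\end{itemize}

\subsection{The good cases}
We have to produce generators of total excess at least $\delta$. Give the coordinate along $\xi_i$ the \emph{weight} $ea_i-1$. The least weight of a monomial in $H$ is its \emph{order} $o(H)=e\nu(H)-\deg H$. Then $o(H_d)\equiv-d\bmod e$, and the excess of $H_d$ is $\lfloor o(H_d)/e\rfloor$. Let $U$ be the smallest rational subspace containing $\ce$.

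\smallskip\noindent{\bf(A)} \emph{Cases with $\ce=\bbk x$.}
Put $P=H_e$, or $P=H_6$ if $e=3$. We claim that $P(x)\ne0$ in all cases of the fourth column with $\dim\ce=1$.

Suppose first that $e\ge8$ or $\g\ne E_7$. If $P(x)=0$, then only a generator of regular degree could be nonzero at $x$, contrary to Lemma~\ref{lm:reg}. For $E_6$ and $e=3$, we use here that $x$ lies in the span of an $A_2$ and is conjugate to $-x$, so that $H_9(x)=0$.

For $E_7$ and $e=3,6$, the vector $x$ is a Coxeter eigenvector of $A_2$, $A_5'$ or $A_5''$. Normalise it as $(1,\zeta,\zeta^2,\dots)$, where $\zeta$ has order $3$ or $6$. The sum of the sixth powers of the weights of the $56$-dimensional module takes the value $36$, $-288$ or $432$ at $x$. This proves the claim.

Subtracting multiples of powers of $P$, we make $P$ the only generator that is nonzero at $x$. This suffices if $\delta+1$ degrees are divisible by $e$. It settles:
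\begin{itemize}
\item $F_4$, $E_6$ and $E_8$ with $\delta=1$ and $e\ne18$, where $\dim\ce=1$ by Lemma~\ref{lm:reg};
\item $E_6$ with $e=3$ and $\delta=2$;
\item $E_7$ with $e=6$ and $\delta=2$.
\end{itemize}

More generally, expand $H(x+z)$, where $z$ runs through the sum of the other eigenspaces. Let $L_k$ be the space of the weight $k$ parts of the invariants of order $\ge k$. A linear relation in $L_k$ between generators of order $k$ allows us to raise the one of highest degree, after multiplying the others by powers of $P$. So we may assume that at most $\ell_k=\dim L_k$ generators have order $k$.

The expansion is invariant under the Weyl group $W'$ of the roots orthogonal to $U$. Its quadratic invariant pairs only mutually inverse eigenvalues. This gives the following bounds, where $W'$ is shown only if it is needed.
\[
\begin{array}{c|c|c|c|c|c|c}
\g&w&\text{weights on }U&\text{on }U^\perp&W'&\text{bounds}&\delta\\\hline
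E_8&E_7{+}A_1&0,4,6,10,12,16&8,8&&\ell_6\le1&1\\
E_8&E_6{+}A_2&0,4,6,10&3,3,7,7&D_4&\ell_4,\ell_6\le1&3\\
E_8&A_7{+}A_1&0,2,4,6&1,3,3,5&D_4&\ell_2\le1&2\\
E_7&E_6&0,4,6,10&3,7,11&&\ell_2=0&1\\
E_7&D_6{+}A_1&0,2,6,8&4,4,4&&\ell_2\le1&1\\
E_7&D_5{+}A_1&0,2,4,6&3,3,7&&\ell_2\le1&1\\
E_7&D_4{+}3A_1&0,4&2,2,2,2,2&A_5&\ell_2=0,\ \ell_4\le2,\ \ell_6\le1&5\\
E_7&A_2{+}3A_1&0,1&\frac12,\frac12,\frac12,2,2&A_5&\ell_1\le2&3\\
E_6&D_4&0,4&2,2,5,5&&\ell_1=\ell_3=0&3
\end{array}
\]
In the third row, $w$ has negative cycles of lengths $4,2,1,1$ in $W(D_8)$, which identifies $W'$. In each row, these bounds, the equality $\ell_0=1$ and the congruences $o(H_d)\equiv-d$ force a total excess of at least $\delta$.

\smallskip\noindent{\bf(B)} \emph{The class $w=A_2$, or $\tilde A_2$.}
The normaliser of $U$ acts on $U$ as $W(G_2)$. By (A), $H_2$ and $H_6$ generate its invariants. So the other generators can be chosen to vanish on $U$. By $W'$-invariance, they vanish there to second order. The weights on $U^\perp$ are $2$, so these generators have order $\ge4$. This gives total excess $3$ for $F_4$ and $6$ for $E_6$, as required. The case of $E_7$ is completed in (C).

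\smallskip\noindent{\bf(C)} \emph{The remaining cases in $E_7$.}
Here $\ce$ lies in the span $X$ of a subsystem $D_4$, and $X$ contains the plane $U$ if $w=D_4$ or $A_2$. The space $X$ is a Cartan subspace for $(E_7,D_6{+}A_1)$, and $R|_X=\bbk[X]^{W(F_4)}$ by \cite{Hel}. Choose $H_{10},H_{14},H_{18}$ vanishing on $X$. They vanish to second order, because $W(3A_1)$ contains the element acting as $-1$ on $X^\perp$.
\begin{itemize}
\item $w=E_6(a_2)$. The generator $H_{18}$ has positive excess, and $\delta=1$.
\item $w=D_4(a_1)$. The weights on $X^\perp$ are $3$. So all three generators have order $\ge6$, and $\delta=3$.
\item $w=D_5$. The weights on $X^\perp$ are $3,7,7$, so $o(H_{14})\ge10$. The weight $6$ parts of $H_{10}$ and $H_{18}$ are multiples of one square, so one of them can be raised. Here $\delta=2$.
\end{itemize}
For $w=D_4$ and $w=A_2$, we have $W'=S_6$, and $X\cap U^\perp$ is the plane of vectors $(r,r,s,s,u,u)$ with sum zero. The $S_6$-invariants vanishing on this plane begin in degree $4$, with a single quartic $f_4$. So $H_{10},H_{14},H_{18}$ vanish to fourth order on $U$.
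\begin{itemize}
\item $w=D_4$. The weights are $2$ on $X\cap U^\perp$ and $5$ on $X^\perp$. The three orders are $\ge14$, which gives excesses at least $2,2,3$. With $H_{12}$ raised as in (A), the total is $8=\delta$.
\item $w=A_2$. By (B), $H_8$ and $H_{12}$ have excesses at least $1$ and $2$. The orders of $H_{10},H_{14},H_{18}$ are at least $8,10,9$, which gives excesses at least $2,3,3$. The weight $8$ part of $H_{10}$ is a multiple of $f_4$. The weight $9$ part of $H_{18}$ is a multiple of $yf_4$, where $y$ is the coordinate of weight $1$. Either the former vanishes, or $H_{18}$ can be raised using $H_2H_6H_{10}$. The total is $12=\delta$.
\end{itemize}

\smallskip\noindent{\bf(D)} \emph{The cases $e=4$ in $E_8$.}
Here $U$ is the span of a subsystem $D_4$, and $U^\perp$ is the span of another. The normaliser of $U$ acts on $U$ as $W(F_4)$, with basic invariants $f_2,f_6,f_8,f_{12}$. We have $U=\ce\oplus\ce'$, with weights $0$ and $2$. On $\ce$, the invariants $f_2,f_6$ vanish and $f_8,f_{12}$ are independent.

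If $H_8$ or $H_{12}$ vanished on $\ce$, then $\ce$ would contain a multiple of a conjugate of the regular vector $x_{24}$. So we may take $f_d=H_d|_U$ for $d=2,8,12$, and we can make $H_{20},H_{24}$ vanish on $\ce$. This settles $w=D_4(a_1){+}A_2$, where $\delta=2$.

For $w=2A_3{+}2A_1$, we have $\delta=3$ and $w=-1$ on $U^\perp$, where the weights are $1$. For $d=14,18,30$, the weight $2$ part of $H_d|_U$ comes from $f_2S_d+f_6T_d$ with $S_d,T_d\in\bbk[f_8,f_{12}]$. Using $H_2$, we arrange that $S_d=0$. Now
\[
T_{14}\in\bbk f_8,\qquad T_{18}\in\bbk f_{12},\qquad T_{30}\in\langle f_8^3,f_{12}^2\rangle .
\]
If $T_{14}T_{18}\ne0$, we can make $T_{30}=0$. In any case, one of the three generators, say $H$, satisfies $o(H|_U)>2$. Its weight $2$ part is $f$ times the quadratic form on $U^\perp$, where $f$ is a multiple of $f_{12}$, $f_8^2$ or $f_8^2f_{12}$. It remains to show that $f=0$.

Take a nonzero $x\in\ce$ orthogonal to a root $\alpha\notin U\cup U^\perp$. The projection of $\alpha$ to $U$ is a short root of $F_4$. So $x$ is not regular for $F_4$, and therefore $f_8(x)f_{12}(x)\ne0$. Among the roots orthogonal to $x$, consider the irreducible component containing the $D_4$ in $U^\perp$. It is $w$-stable and contains $\alpha$. Its span thus contains $U^\perp$ and the components $u\in\ce$, $u'\in\ce'$ of $\alpha$, and $(u,u')\ne0$.

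On this span, the Hessian of $H$ at $x$ is a multiple of the Killing form. It vanishes on the pair $(u,u')$, because $o(H|_U)>2$. So it vanishes on $U^\perp$. Thus $f(x)=0$, and $f=0$. This completes the proof of Theorem~\ref{thm:exc}.\qed

\section{The outer automorphisms of $E_6$ and $D_4$}\label{s:outer}

Number the nodes of $E_6^{(2)}$ consecutively by $0,\dots,4$, with coefficients $1,2,3,2,1$. The nodes $3,4$ are long. Recall that $J$ is the set of nodes with label $0$.

\begin{thm}\label{thm:outer}
{\sf(i)} An outer periodic automorphism of $E_6$ is bad if and only if $J$ is one of
\[
\{3,4\},\ \{0,2,3\},\ \{0,1,3,4\},\ \{1,2,3\},\ \{2,3,4\},\ \{0,2,3,4\},\ \{1,2,3,4\}.
\]
{\sf(ii)} A periodic automorphism of $D_4$ of index $3$ is bad if and only if $\g_0$ has type $2A_1$ or $G_2$.
\end{thm}
\begin{proof}
We may assume that all nonzero labels equal $1$. We use Section~\ref{ss:def} throughout.

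{\sf(i)} Here $v_5,v_9\in\frac12+\BZ$, the other $v_d$ are integers, and $\beta=N+5$. The possible values are
\[
e=18,12,10,8,6,4,3,2,\qquad N_e=0,1,2,3,4,7,11,16 .
\]
For $e=18,12,8$, Lemma~\ref{lm:reg} gives $\delta=0$. If $e=10$, then $-w\in W$ has type $A_4$ or $A_4{+}A_1$, and Theorem~\ref{thm:w}{\sf(ii)} gives $N=2$ or $3$. Hence $\delta=0$ if $N\le2$ or $N=4$.

The inequality $e\le m$ gives $\delta=0$ for $J=\{1,2\}$, $\{0,2,4\}$, $\{0,1,2,4\}$ and $\{0,1,2,3\}$. By \eqref{mono} with $K=\{0,1,2\}$, the set $\{0,1\}$ has the same valuation as $\{1,2\}$. Eight sets remain.

\textbullet\ $J=\{0,1,2\}$. Here $m=e=6$ and $\delta=2$. The module $\g_1$ is $\gS^2\bbk^4\oplus\bbk$, and its algebra of $G_0$-invariants has one generator, of degree $6$. So $H_9$ vanishes on $\g_1$, and we can make one of $H_6,H_{12}$ vanish there too. Thus $\vth$ is good.

\textbullet\ $J=\{3,4\}$. The Richardson orbit of $J$ in $\g^\sigma=F_4$ is $C_3$. It contains a regular nilpotent element $n$ of a $\sigma$-stable Levi subalgebra $\gt{sl}_6$. By \eqref{mono}, $\nu(H_5)$ is at most the order of $H_5(n+t^{1/2}y)$ for any $y$ with $\sigma y=-y$. The restriction of $H_5$ to $\gt{sl}_6$ is a basic invariant, because $H_5$ is nonzero on a Coxeter eigenvector of $A_4$. Hence $dH_5(n)\ne0$ and $v_5=1/2$. So $e=10$ and $\delta=1$. For a g.g.s., $5\to8$ would give $v_8=1$, and then $v\le(1,\frac12,1,1,\frac32,2)$, i.e., $\delta=0$.

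\textbullet\ $J=\{0,2,3\}$. Here $e=6$ and $\delta=1$. For a g.g.s., neither $9$ nor $12$ could be tight, so $\delta\ge2$.

\textbullet\ $J=\{0,1,3,4\}$. Here $m=e=6$, $\delta=2$ and $\g_1=\bbk^3\otimes\bbk^3$. A non-degenerate tensor $x$ has a closed $G_0$-orbit of dimension $8$, so it is semisimple \cite{Vin}. Then $\dim\g-\dim\g^x=6\cdot8$, and $\g^x$ has type $D_4$. If $H_9(x)=0$, then $x$ is conjugate to $\omega(1/6)x$. This is impossible, since the normaliser of $\g^x$ acts on the centre of $\g^x$ through $S_3$. So the regular degree $9$ is tight, and $\vth$ is bad.

\textbullet\ $J=\{1,2,3\}$ or $\{0,2,3,4\}$. Here $m=e=4$ and $\delta>0$, while $8$ or $12$ is tight. So $\vth$ is bad.

\textbullet\ $J=\{2,3,4\}$. Comparing with $\{0,2,3,4\}$, we get $v_8\le2$ or $v_{12}\le3$. For a g.g.s., this gives $v\le(1,\frac32,2,2,\frac52,3)$ and $N\le7$. But $N=9$.

\textbullet\ $J=\{1,2,3,4\}$ is the bad involution $(E_6,F_4)$.

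{\sf(ii)} The two quartic generators have valuations in $\pm\frac13+\BZ$, and $\beta=N+3$. We have $e=12,6,3$, with $N_e=0,1,3$. The vector $x_6$ is regular. So are both vectors $x_4$, being eigenvectors of a twisted Coxeter element \cite{Spr}. Every tight degree is $4$ or $6$, so $\vth$ is good if and only if $\delta=0$.

The defect vanishes for $N=0$. It vanishes for $N=1$, since Lemma~\ref{lm:reg} excludes $e=12$. It vanishes for $\g_0$ of type $A_2$, where $m=3$. The remaining types $2A_1$ and $G_2$ have $N=2$ and $N=6$, so their defect is positive.
\end{proof}

\begin{thebibliography}{BDDP}
\bibitem[BDDP]{BDDP} A.~Balasubramanian, J.~Distler, R.~Donagi, C.~Perez-Pardavila, The Hitchin image in type-D, arXiv:2310.05880.
\bibitem[BK]{BK} D.~Baraglia, M.~Kamgarpour, On the image of the parabolic Hitchin map, arXiv:1703.09886.
\bibitem[BGG]{BGG} I.N.~Bernstein, I.M.~Gelfand, S.I.~Gelfand, Schubert cells and cohomology of the spaces $G/P$, \emph{Russian Math. Surveys} \textbf{28} (1973).
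\bibitem[Be]{Bez} R.~Bezrukavnikov, The dimension of the fixed point set on affine flag manifolds, \emph{Math. Res. Lett.} \textbf{3} (1996).
\bibitem[Ca]{Car} R.W.~Carter, Conjugacy classes in the Weyl group, \emph{Compositio Math.} \textbf{25} (1972).
\bibitem[CM]{CM} J.-Y.~Charbonnel, A.~Moreau, The symmetric invariants of centralizers and Slodowy grading, I and II, arXiv:1309.6993 and 1604.01274.
\bibitem[Ch]{Chua} A.~Chua, Kazhdan--Lusztig map and Langlands duality, arXiv:2403.07080.
\bibitem[He]{Hel} S.~Helgason, Some results on invariant differential operators on symmetric spaces, \emph{Amer. J. Math.} \textbf{114} (1992).
\bibitem[Ka]{Kac} V.G.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, Fixed point varieties on affine flag manifolds, \emph{Israel J. Math.} \textbf{62} (1988).
\bibitem[Ko]{Kos} B.~Kostant, Lie group representations on polynomial rings, \emph{Amer. J. Math.} \textbf{85} (1963).
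\bibitem[Lu]{Lus} G.~Lusztig, From conjugacy classes in the Weyl group to unipotent classes, II, \emph{Represent. Theory} \textbf{16} (2012); arXiv:1104.0196.
\bibitem[P07]{P07} D.~Panyushev, On the coadjoint representation of $\BZ_2$-contractions of reductive Lie algebras, \emph{Adv. Math.} \textbf{213} (2007).
\bibitem[PPY]{PPY} D.~Panyushev, A.~Premet, O.~Yakimova, On symmetric invariants of centralisers in reductive Lie algebras, \emph{J. Algebra} \textbf{313} (2007).
\bibitem[PY13]{PY13} D.~Panyushev, O.~Yakimova, Parabolic contractions of semisimple Lie algebras and their invariants, \emph{Selecta Math.} \textbf{19} (2013).
\bibitem[PY21]{PY21} D.~Panyushev, O.~Yakimova, Periodic automorphisms, compatible Poisson brackets, and Gaudin subalgebras, \emph{Transform. Groups} \textbf{26} (2021).
\bibitem[PY23]{PY23} D.~Panyushev, O.~Yakimova, Automorphisms of finite order, periodic contractions, and Poisson-commutative subalgebras of $\gS(\g)$, arXiv:2211.10664.
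\bibitem[Sol]{Sol} L.~Solomon, Invariants of finite reflection groups, \emph{Nagoya Math. J.} \textbf{22} (1963).
\bibitem[Som]{Som} E.~Sommers, Lusztig's canonical quotient and generalized duality, \emph{J. Algebra} \textbf{243} (2001).
\bibitem[Spa]{Spa} N.~Spaltenstein, Polynomials over local fields, nilpotent orbits and conjugacy classes in Weyl groups, \emph{Ast\'erisque} \textbf{168} (1988).
\bibitem[Spr]{Spr} T.A.~Springer, Regular elements of finite reflection groups, \emph{Invent. Math.} \textbf{25} (1974).
\bibitem[Vi]{Vin} E.B.~Vinberg, The Weyl group of a graded Lie algebra, \emph{Math. USSR-Izv.} \textbf{10} (1976).
\bibitem[Y14]{Y14} O.~Yakimova, One-parameter contractions of Lie--Poisson brackets, \emph{J. Eur. Math. Soc.} \textbf{16} (2014).
\bibitem[Y17]{Y17} O.~Yakimova, Symmetric invariants of $\BZ_2$-contractions and other semi-direct products, \emph{Int. Math. Res. Not.} (2017).
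\bibitem[Yun]{Yun} Z.~Yun, Minimal reduction type and the Kazhdan--Lusztig map, \emph{Indag. Math.} \textbf{32} (2021); arXiv:2010.13642.
\end{thebibliography}
\end{document}
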